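\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\e{\varepsilon}
\def\l{\lambda} \def\ee{\emptyset} \def\ot{\otimes} \def\p{\partial}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\X{\overline X}
\def\A{{\mathcal A}} \def\B{{\mathcal B}} \def\M{{\mathcal M}}
\def\L{{\mathcal L}} \def\O{{\mathcal O}} \def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\Hom{{\rm Hom}} \def\Ext{{\rm Ext}} \def\gr{{\rm gr}}
\def\sub#1{\bigskip\noindent{\large\bf #1}\medskip}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf The exact non-resonance condition\\ for quiver $D$-modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
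\end{center}

\section{Introduction}

This note determines when the quivers of a hyperplane arrangement describe the $D$-modules smooth along it. Khoroshkin and Schechtman \cite{KS} attach to weights $\l$ of the hyperplanes a category $Qui_\l$ of quivers and a category $\M_\l$ of $D$-modules. They show that an explicit functor $E$ is an equivalence between them, under a non-resonance condition on certain sums $\l_{\a\b}$ of weights and on all differences of these sums. The case $\l=0$ is due to Khoroshkin \cite{Kh}.

Our main result, Theorem 4.1, says that $E$ is an equivalence {\it if and only if} $\l_{\a\b}\notin\Z\setminus\{0\}$ for every {\it dense} pair of flats. For all other weights $E$ is not full and misses some modules of $\M_\l$. Theorem 4.2 extends the equivalence to monodromy which need not be triangular. Theorem 6.1 shows that no combinatorial description compatible with supports can cover all weights, already in $\C^3$.

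The closest later work is that of Khoroshkin and Varchenko \cite{KV}. They introduce direct images of quivers, compare them with direct images of $D$-modules, and prove that $E$ is fully faithful on a category of non-resonant quivers. We give the exact condition for this comparison (Theorem 5.1), and we describe the image of $E$. For normal crossings the image was found by Zapf \cite{Z}. For real arrangements, Kapranov and Schechtman \cite{KaS} describe all perverse sheaves by a different quiver, indexed by real faces.

\section{Quivers and their direct images}

\sub{2.1. Flats and residues.}

Let $\A=\{H_i\}_{i\in I}$, $H_i=\{f_i=0\}$, be a finite set of affine hyperplanes in $X=\C^N$. Its flats are denoted by $\X_\a$, with $\X_\ee=X$. Removing all smaller flats from $\X_\a$ leaves the stratum $X_\a$. Let $j_\a$ be its embedding in $X$, let $c_\a$ be its codimension, and put $I_\a=\{i:H_i\supset X_\a\}$. We write $\a\ge\b$ if $\X_\a\supset\X_\b$, and $\a\to\b$ if moreover $c_\b=c_\a+1$. The stratum $X_\a$ is closed in the affine open set
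$$U_\a=X\setminus\bigcup_{i\notin I_\a}H_i=\bigcup_{\g\ge\a}X_\g .$$
Fix a constant volume form $\omega_\a$ on each flat. For $\a\to\b$ let $f_{\a\b}$ be the affine equation of $\X_\b$ in $\X_\a$ for which $\omega_\a=df_{\a\b}\wedge\omega_\b$.

The flats $\X_\b$ with $\a\to\b$ form an arrangement $\A^\a$ in $\X_\a$. For $\a>\b$, those of its hyperplanes which contain $\X_\b$ give a central arrangement $\A^\a_\b$ in the vector space $\X_\a/\X_\b$.

\begin{definition}
A pair $\a>\b$ is {\bf dense} if $\A^\a_\b$ is not a product of two arrangements in spaces of positive dimension.
\end{definition}

Equivalently, the projectivized complement of $\A^\a_\b$ has nonzero Euler characteristic (Crapo's theorem, see \cite{STV}). Every $\A^\a_\b$ is in a unique way a product of arrangements $\A^\a_\delta$ with $\delta\ge\b$ and $(\a,\delta)$ dense. We call these $\delta$ the {\it factors} of $(\a,\b)$.

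A {\it $\B^0_\a$-module} is a finite-dimensional space $W$ with operators $t_{\a\b}$, $\a\to\b$, such that the {\it residues}
$$R_{\a\g}=\sum_{\b:\ \a\to\b\ge\g}t_{\a\b}$$
satisfy $[t_{\a\b},R_{\a\g}]=0$ for $\a\to\b\to\g$. The same then holds for $\a\to\b\ge\g$. These relations mean that the connection $d+\sum t_{\a\b}\,d\log f_{\a\b}$ on $\O_{X_\a}\ot W$ is flat. We denote this $D_{X_\a}$-module by $E_\a W$. The dual module $W^*$ has the operators $-t_{\a\b}^*$.

\sub{2.2. Quivers.}

\begin{definition}[\cite{KS,KV}]
A quiver $V$ consists of finite-dimensional spaces $V_\a$ and maps $A_{\a\b}:V_\b\to V_\a$, which vanish unless $\a\to\b$ or $\b\to\a$. The relation
\begin{equation}\label{rel}
\sum_\b A_{\a\b}A_{\b\g}=0
\end{equation}
is required when $|c_\a-c_\g|=2$, and when $\a\ne\g$ and $\a\to\e$, $\g\to\e$ for some $\e$.
\end{definition}

Quivers form an abelian category $Qui$. The operators $t_{\a\b}=A_{\a\b}A_{\b\a}$ make $V_\a$ a $\B^0_\a$-module \cite[4.1]{KS}. The dual quiver $V^t$ has the spaces $V_\a^*$ and, for $\a\to\b$, the maps $A^t_{\b\a}=A_{\a\b}^*$ and $A^t_{\a\b}=-A_{\b\a}^*$. Thus $V^t_\a$ is the module dual to $V_\a$. For $\delta\ge\b$ we put
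$$S_\b^\delta=\sum_{\g:\ \g\to\b,\ \g\not\le\delta}A_{\b\g}A_{\g\b}\ \in{\rm End}\,V_\b .$$
We say that $V$ {\it vanishes above} $\a$ if $V_\g=0$ for all $\g>\a$.

\sub{2.3. Direct images.}

The following quivers go back to the Verma quivers of \cite{KS} and the direct images of \cite{KV}. We prove what we need about them.

Let $OS=\bigoplus_{\b\le\a}OS_\b$ be the Orlik--Solomon algebra of $\A^\a$, see \cite{OT}. It has generators $e_\b$, $\a\to\b$, and $OS_\g$ is spanned by the monomials $e_S$, where $S$ is an independent set of hyperplanes with intersection $\X_\g$. For $\g<\a$, the subalgebra $\bigoplus_{\b\ge\g}OS_\b$ is the algebra of $\A^\a_\g$. It is acyclic for the derivation $\p$ with $\p e_\b=1$. In particular, $\p$ is injective on $OS_\g$.

For a $\B^0_\a$-module $W$ put $(J_{\a*}W)_\b=OS_\b\ot W$ if $\b\le\a$, and $0$ otherwise. The maps are the components of $\p\ot1$ and of the multiplication by $\sum e_\b\ot t_{\a\b}$. Let $\tau$ be the part of this sum with $\b\ge\g$. On the algebra of $\A^\a_\g$, tensored with $W$, we have
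\begin{equation}\label{hom}
\p^2=0,\qquad\tau^2=0,\qquad\p\tau+\tau\p=1\ot R_{\a\g}.
\end{equation}
These identities give (\ref{rel}), so $J_{\a*}W$ is a quiver. Put $J_{\a!}W=(J_{\a*}W^*)^t$.

\begin{proposition}
{\em (i)} On $(J_{\a*}W)_\b$ one has $t_{\b\g}=1\ot(R_{\a\g}-R_{\a\b})$, and $S^\delta_\b=1\ot R_{\a\delta}$ for every factor $\delta$ of $(\a,\b)$.

{\em (ii)} If $V$ vanishes above $\a$, then
$$\Hom(V,J_{\a*}W)=\Hom(V_\a,W),\qquad\Hom(J_{\a!}W,V)=\Hom(W,V_\a).$$
\end{proposition}

{\bf Proof.} (i) Take the diagonal component on $OS_\b\ot W$ of the last identity in (\ref{hom}), once for $\A^\a_\g$ and once for $\A^\a_\b$, and subtract. This gives $t_{\b\g}$. Next, $S^\delta_\b=\tau'\p'$, where $\tau'$ and $\p'$ involve only the generators of the factor $\A^\a_\delta$. Their anticommutator is $1\ot R_{\a\delta}$, and $\tau'$ kills the top degree part $OS_\b\ot W$.

(ii) By duality it is enough to treat $J_{\a*}$. Let $\phi_\a:V_\a\to W$ be a morphism. For $\b<\a$ we are forced to define $\phi_\b$, by induction on $c_\b$, from the equation $\p\phi_\b v=\sum_{\g\to\b}\phi_\g A_{\g\b}v$. The right side is $\p$-closed by (\ref{rel}), so there is a unique solution. The resulting $\phi$ commutes with all maps which lower the codimension.

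It remains to show that $u=(\phi_\g A_{\g\b}-A_{\g\b}\phi_\b)v$ vanishes for $\b\to\g<\a$. We use induction on $c_\g$. If $\b'\to\g$ and $\b'\ne\b$, then $A_{\b'\g}A_{\g\b}$ equals $0$ or $-A_{\b'\e}A_{\e\b}$ with $\e\to\b$, by (\ref{rel}). It therefore commutes with $\phi$, and $A_{\b'\g}u=0$. So $\p u=A_{\b\g}u$ lies in $(J_{\a*}W)_\b$. If $\b=\a$, it is zero because $\phi_\a$ commutes with $t_{\a\g}$. Otherwise it is zero because $\p$ is injective on $(J_{\a*}W)_\b$. Hence $u=0$. \qed

Let $L$ be a simple quiver, let $\a$ be maximal with $L_\a\ne0$, and let $W$ be a simple quotient of $L_\a$. By (ii), $L$ embeds in $J_{\a*}W$. So $L_\a=W$, and $L$ is the subquiver generated by $W$. We denote it by $L_\a(W)$.

\section{The $D$-module of a quiver}

\sub{3.1. The functor $E$.}

Let $\Lambda_\a$ be the conormal bundle of $\X_\a$. Let $\M(\A)$ be the category of regular holonomic algebraic $D_X$-modules with singular support in $\bigcup\Lambda_\a$. The module $EV$ is generated by $\bigoplus V_\a$, with the relations
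\begin{align}
\xi v&=\sum_{\b:\ \a\to\b}\xi(f_{\a\b})\,A_{\b\a}v,\label{xi}\\
gv&=\sum_{\g:\ \g\to\a}\frac{g|_{\X_\g}}{f_{\g\a}}\,A_{\g\a}v.\label{g}
\end{align}
Here $v\in V_\a$, $\xi$ is a constant vector field parallel to $X_\a$, and $g$ is an affine function vanishing on $X_\a$. All coefficients are constants. Up to the signs of the generators, this is the definition of \cite{KS}. If $V_\b=0$ for all $\b\not\le\a$, the relations show that $EV$ is the direct image of the corresponding module for $\A^\a$.

Choose affine coordinates $(z^\a,w^\a)$ with $\X_\a=\{w^\a=0\}$. We use the following two facts from \cite[Section 3]{KS} and \cite{KV}.

\begin{proposition}
{\em (i)} $EV$ belongs to $\M(\A)$, and its space of global sections is $\bigoplus_\a\C[z^\a,\p_{w^\a}]\ot V_\a$. In particular, $E$ is exact and faithful.

{\em (ii)} The holonomic dual of $EV$ is isomorphic to $EV^t$.
\end{proposition}

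Let $D_{\le m}$ denote the operators of order at most $m$. Filter $EV$ by
$$F_k=\sum_{2m+c_\g\le k}D_{\le m}V_\g .$$
Thus functions have degree $0$, vector fields have degree $2$, and $V_\g$ has degree $c_\g$. The right sides of (\ref{xi}) and (\ref{g}) have lower degree than the left sides. So $F_k$ is spanned by the monomials of Proposition 3.1(i) of degree at most $k$, and
\begin{equation}\label{gr}
\gr\,EV=\bigoplus_\g\O(\Lambda_\g)\ot V_\g .
\end{equation}
In particular, the characteristic cycle of $EV$ is $\sum\dim V_\g\,[\Lambda_\g]$.

\sub{3.2. Sections supported on a stratum.}

Let $K_\b$ be the space of sections of $EV$ over $U_\b$ which are killed by the ideal of $X_\b$. It is a $D_{X_\b}$-module. Under Kashiwara's equivalence it corresponds to the largest submodule of $EV|_{U_\b}$ supported on $X_\b$.

\begin{proposition}
{\em (i)} If $V$ vanishes above $\b$, then $EV|_{U_\b}$ is the direct image of $E_\b V_\b$, naturally in $V$.

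{\em (ii)} Every simple submodule of $K_\b$ embeds in $E_\b V_\b$.

{\em (iii)} Suppose that $\bigcap_{\g\to\b}\ker A_{\g\b}=0$, and that for no factor $\delta$ of $(\ee,\b)$ does $S^\delta_\b$ have a positive integer eigenvalue. Then $K_\b=0$.
\end{proposition}

{\bf Proof.} We work over $U_\b$, where only the summands $\g\ge\b$ of (\ref{gr}) survive. Hence only these $\g$ are needed in the definition of $F_k$, and
\begin{equation}\label{drop}
V_\e\subset F_{c_\e-1}\qquad\mbox{for }\e\not\ge\b .
\end{equation}
Choose the coordinates $(z,w)=(z^\b,w^\b)$ so that $w$ splits into groups $w(\delta)$, one for each factor $\delta$, with $\X_\delta=\{w(\delta)=0\}$. Every flat containing $X_\b$ is then the product of the $z$-space and of linear subspaces of the $w(\delta)$-spaces. Put
$$\theta_\delta=\sum_j\p_{w_j(\delta)}\,w_j(\delta),\qquad \gr^\b=\C[\p_w]\ot\O(X_\b)\ot V_\b\subset\gr\,EV .$$

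{\it Claim. The constant vector fields $\xi$ parallel to $X_\b$ and the operators $\theta_\delta$ preserve each $F_k$. On $\gr^\b$, the field $\xi$ acts by the connection of $E_\b V_\b$. The operator $\theta_\delta$ acts as $S^\delta_\b-m$ on the elements of $\gr^\b$ of degree $m$ in $\p_{w(\delta)}$.}

Commutators with vector fields preserve $D_{\le m}$. So it is enough to apply these operators to $v\in V_\g$, $\g\ge\b$.

By (\ref{xi}), $\xi v$ involves only spaces $V_\e$ with $\g\to\e\not\ge\b$. So it lies in $F_{c_\g}$ by (\ref{drop}). Now let $\g=\b$. For $\b\to\e$, extend $f_{\b\e}$ to an equation of a hyperplane $H_i$, $i\in I_\e\setminus I_\b$. This function is invertible on $U_\b$. By (\ref{g}) and (\ref{drop}),
$$f_{\b\e}A_{\e\b}v\equiv t_{\b\e}v,\qquad
\xi v\equiv\sum_{\b\to\e}\frac{\xi(f_{\b\e})}{f_{\b\e}}\,t_{\b\e}v\pmod{F_{c_\b-1}} .$$

The operator $\theta_\delta$ is invariant under linear changes of $w(\delta)$. So we may write $w(\delta)=(x,y)$, where $x=0$ defines the $\delta$-component of $\X_\g$. Then $\theta_\delta$ is $\sum\p_{x_j}x_j+\sum y_j\p_{y_j}$ plus the number of variables $y_j$. By (\ref{g}),
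$$\sum_j\p_{x_j}x_jv=\sum_{\e\to\g}\eta_\e A_{\e\g}v,\qquad
\eta_\e=\sum_j\frac{x_j|_{\X_\e}}{f_{\e\g}}\,\p_{x_j}.$$
If $\X_\e$ and $\X_\g$ have the same $\delta$-component, then $\eta_\e=0$. Otherwise $\eta_\e$ is parallel to $X_\e$ and $\eta_\e(f_{\e\g})=1$. In that case (\ref{xi}) shows that $\eta_\e A_{\e\g}v$ is $A_{\g\e}A_{\e\g}v$ plus vectors of other spaces $V_{\g'}$ with $c_{\g'}=c_\g$. All these lie in $F_{c_\g}$. Further,
$$\sum_jy_j\p_{y_j}v=\sum_{\g\to\e}g_\e A_{\e\g}v,\qquad g_\e=\sum_j\p_{y_j}(f_{\g\e})\,y_j .$$
If $\e\ge\b$, then $g_\e$ vanishes on $X_\e$, and the term lies in $F_{c_\g}$ by (\ref{g}). The other terms lie there by (\ref{drop}). For $\g=\b$ there are no variables $y$, and (\ref{drop}) gives $\theta_\delta v\equiv S^\delta_\b v$ modulo $F_{c_\b-1}$. The claim is proved.

\smallskip
(i) Here $F_{c_\b-1}=0$, so $F_{c_\b}=E_\b V_\b$. This submodule of $K_\b$ generates $EV|_{U_\b}$, and Kashiwara's equivalence applies.

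(ii) The symbol of an element of $K_\b$ is killed by all $w_j$. For $\g>\b$ the ring $\O(\Lambda_\g)$ is a domain in which some $w_j$ is nonzero. So $\gr\,K_\b$ is a $D_{X_\b}$-submodule of $\gr^\b$, which is a sum of copies of $E_\b V_\b$.

(iii) Let $0\ne u\in K_\b$. Every $\theta_\delta$ kills $u$, so by the claim the symbol of $u$ has degree $0$ in $\p_w$. Thus $u=\sum\varphi_av_a+u'$, where $\{v_a\}$ is a basis of $V_\b$, the functions $\varphi_a$ do not all vanish on $X_\b$, and $u'\in F_{c_\b-1}$. For $\g\to\b$ choose an affine function $g$ vanishing on $X_\b$ but not on $X_\g$. Take the $\g$-component of the equation $gu=0$ in $\gr_{c_\b-1}$, and restrict it to $X_\b$. The term $gu'$ disappears, and we get $\sum\varphi_aA_{\g\b}v_a=0$ on $X_\b$. This holds for all $\g\to\b$, contrary to the assumption. \qed

\section{Equivalences of categories}

\sub{4.1. Weighted categories.}

Fix weights $\l_i\in\C$, $i\in I$. For every pair $\a>\b$ put
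$$\l_{\a\b}=\sum_{i\in I_\b\setminus I_\a}\l_i .$$
Let $\C_{\l,\a}$ be the one-dimensional $\B^0_\a$-module with $t_{\a\b}=\l_{\a\b}$. Its residues are $R_{\a\g}=\l_{\a\g}$. Put $\L_\a=E_\a\C_{\l,\a}$. For $M\in\M(\A)$, let $\Phi_\a M$ be the restriction to $X_\a$ of the vanishing cycles of $M$ with respect to a generic affine function vanishing on $X_\a$. For the open stratum, $\Phi_\ee M=M|_{X_\ee}$.

\begin{definition}[\cite{KS}]
$Qui_\l$ consists of the quivers in which every $V_\a$ is an iterated extension of copies of $\C_{\l,\a}$. The category $\M_\l=\M_\l(\A)$ consists of the modules $M\in\M(\A)$ for which every $\Phi_\a M$ is an iterated extension of copies of $\L_\a$.
\end{definition}

Both are Serre subcategories. By Proposition 2.1(i) and duality, $Qui_\l$ contains $J_{\a*}\C_{\l,\a}$ and $J_{\a!}\C_{\l,\a}$. So its simple objects are the $L_\a(\C_{\l,\a})$.

Likewise $\M_\l$ contains $j_{\a*}\L_\a$ and $j_{\a!}\L_\a$. Indeed, over $U_\b$ each of them is the tensor product of a module pulled back from $X/\X_\b$ with the nonsingular connection defined by $\prod_{i\notin I_\b}f_i^{\l_i}$. Hence $\Phi_\b$ takes it to a sum of copies of $\L_\b$. Since $\Phi_\a j_{\a!*}\L=\L$, the simple objects of $\M_\l$ are the $j_{\a!*}\L_\a$. In both categories duality replaces $\l$ by $-\l$.

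\begin{theorem}
For any arrangement and any weights the following are equivalent:

{\em (i)} $\l_{\a\b}\notin\Z\setminus\{0\}$ for every dense pair $\a>\b$;

{\em (ii)} $E$ is an equivalence of $Qui_\l$ with $\M_\l$;

{\em (iii)} $E$ is full on $Qui_\l$;

{\em (iv)} every module of $\M_\l$ is isomorphic to $EV$ for some $V\in Qui_\l$.
\end{theorem}

{\bf Remarks.} 1. Theorem 4.1 of \cite{KS} gives (ii) when $\l_{\a\b}\notin\Z\setminus\{0\}$ and $\l_{\a\b}-\l_{\g\delta}\notin\Z$, with no restriction to dense pairs. The numbers $\l_{\a\b}$ are introduced there for arrows only, but the condition has to be read for all pairs. Indeed, three concurrent lines with generic weights of sum $1$ satisfy it on arrows and violate (i).

2. The category $\M_\l$ depends only on $\l$ modulo $\Z^I$, and the gain over \cite{KS} persists after such shifts. For three concurrent lines, $\l=(\frac13,\frac13,-\frac23)$ satisfies (i). No integer shift of it satisfies the condition of \cite{KS}, even if zero differences are allowed, since the three weights would have to be equal and of sum zero.

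\sub{4.2. Non-triangular monodromy.}

\begin{definition}
A {\bf spectrum} $\Sigma$ is a choice of a Serre subcategory $\Sigma_\a$ of $\B^0_\a$-modules for every $\a$. The category $Qui_\Sigma$ consists of the quivers all of whose composition factors have the form $L_\a(W)$, $W\in\Sigma_\a$. The category $\M_\Sigma$ consists of the modules $M\in\M(\A)$ such that, for all $\a$, each cohomology module of $j_\a^!M$ is isomorphic to $E_\a W$ with $W\in\Sigma_\a$.
\end{definition}

\begin{theorem}
Suppose that for all $\a$ and all $W\in\Sigma_\a$:

{\em (1)} no residue $R_{\a\b}$ with $(\a,\b)$ dense has an eigenvalue in $\Z\setminus\{0\}$ on $W$;

{\em (2)} $J_{\a*}W$ and $J_{\a!}W$ belong to $Qui_\Sigma$;

{\em (3)} $E_\a$ is fully faithful on $\Sigma_\a$, and the essential image of $\Sigma_\a$ is closed under extensions.

\noindent Then $E$ is an equivalence of $Qui_\Sigma$ with $\M_\Sigma$.
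\end{theorem}

The three conditions can be met by a restriction on eigenvalues alone. Complete $\A^\a$ to a projective arrangement by adding the hyperplane at infinity, with the operator $-\sum_\b t_{\a\b}$. This defines $R_{\a\g}$ and density also for flats $\g$ at infinity. The eigenvalues of the $R_{\a\g}$, for all dense pairs $(\a,\g)$ in the completed arrangement, will be called the {\it exponents} of $W$.

\begin{corollary}
Let $G\ni0$ be any set of representatives of $\C/\Z$. Let $\Sigma_\a$ consist of all $\B^0_\a$-modules with exponents in $G$. Then $E$ is an equivalence of $Qui_\Sigma$ with $\M_\Sigma$.
\end{corollary}

Thus $M$ comes from such a quiver as soon as the connections which it induces on the strata can be written as $d+\sum t_{\a\b}\,d\log f_{\a\b}$ with exponents in $G$. The only obstruction is the classical Riemann--Hilbert problem on the individual strata, for which see \cite{Ao,AH}.

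Theorem 4.2 also allows the weights to be shifted differently on different strata. This exhausts the ways in which $E$ can describe $\M_\l$.

\begin{corollary}
The functor $E$ identifies some full subcategory of $Qui$ with $\M_\l$ if and only if there are one-dimensional modules $W_\a$, with $E_\a W_\a\cong\L_\a$, which generate a spectrum satisfying {\em (1)} and {\em (2)}.
\end{corollary}

For example, take three concurrent lines with weights $\frac12$. No shift of $\l$ satisfies Theorem 4.1(i). However, Corollary 4.2 applies with $W_\ee=\C_{\l,\ee}$ and with zero operators in the other $W_\a$, because $J_{\ee*}W_\ee$ is simple by Proposition 2.1(i).

The proofs occupy the next section. We first find exactly when $E$ takes $J_{\a*}$ to $j_{\a*}$. The equivalence then follows from Beilinson's glueing, which is also the tool of \cite{Kh,KS}. We use it only to write a module in terms of direct images and of modules with smaller support. The vanishing cycles of a general $EV$ are never computed, and this is why the differences $\l_{\a\b}-\l_{\g\delta}$ play no role.

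\section{Direct images and glueing}

\sub{5.1. Comparison of direct images.}

For a $\B^0_\a$-module $W$, Proposition 3.2(i) gives a natural map
$$\rho:\ EJ_{\a*}W\longrightarrow j_{\a*}E_\a W,$$
which is bijective over $U_\a$.

\begin{theorem}
The following are equivalent:

{\em (a)} no $R_{\a\b}$ with $(\a,\b)$ dense has a positive integer eigenvalue on $W$;

{\em (b)} $\rho$ is injective;

{\em (c)} $\rho$ is surjective.
\end{theorem}

Only flats in $X$ enter (a). It is the affine part of the condition under which logarithmic forms compute twisted cohomology \cite{ESV,STV}. For related statements on $D$-modules in rank one see \cite{Ba,Wu}; the Euler characteristic of a dense flat is used in \cite{Wu} in the same spirit as below.

\medskip
{\bf Proof.} Replacing $X$ by $\X_\a$, we may assume that $\a=\ee$. Put $V=J_{\ee*}W$, and write $t_i$ for the operator of $H_i$.

(a)$\Rightarrow$(b). The support of $\ker\rho$ is a union of proper flats. If $\X_\b$ is a maximal one, then $K_\b\ne0$. But $\p$ is injective on $OS_\b$, and $S^\delta_\b=1\ot R_{\ee\delta}$ for each factor $\delta$. This contradicts Proposition 3.2(iii).

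(b)$\Rightarrow$(c). For an independent set $S\subset I$ put $f_S=\prod_{i\in S}f_i$. By (\ref{g}), if $i\in S$ and $v\in W$, then $f_i(e_S\ot v)$ is a nonzero multiple of $e_{S\setminus i}\ot v$. Hence $\rho(e_S\ot v)$ is a nonzero multiple of $f_S^{-1}v$.

Let $P_{k,l}$ be the span of the fractions $p/(f_{i_1}\cdots f_{i_m})$, where $m\le k$, repetitions are allowed, and $p$ is a polynomial of degree at most $l$. Order $I$. Call $S$ an nbc-set for $\g$ if $\bigcap_{i\in S}H_i=\X_\g$ and no $f_h$ is a linear combination of the $f_i$ with $i\in S$, $i>h$. Such sets are independent, and their number is $\dim OS_\g$, see \cite{OT}.

By the usual partial fraction argument, $P_{k,l}$ is spanned by the elements
$$(z^\g)^a\prod_{i\in S}f_i^{-1-b_i},\qquad S\mbox{ an nbc-set for }\g,\quad|a|\le l,\quad|b|+c_\g\le k .$$
Indeed, if the poles of a fraction have empty intersection, an identity $1=\sum\kappa_if_i$ lowers $m$. If they intersect but do not form an nbc-set, an identity $1=\sum_{i>h}\kappa_if_i/f_h$ preserves $m$ and lowers $i_1+\dots+i_m$. If they form an nbc-set $S$, expand $p$ in the coordinates $z^\g$ and $f_i$, $i\in S$, and cancel.

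Consider the subspace of $EV$ spanned by all $(z^\g)^a\p_{w^\g}^bV_\g$ with $|a|\le l$ and $|b|+c_\g\le k$. The map $\rho$ sends it into $P_{k,l}\ot W$. By Proposition 3.1(i) and the count just made, its dimension is at least that of $P_{k,l}\ot W$. So if $\rho$ is injective, the image is all of $P_{k,l}\ot W$. This proves (c). With $P_k=\bigcup_lP_{k,l}$ and $P_{-1}=0$, it also gives
\begin{equation}\label{pole}
P_k\ot W\subset D_{\le1}(P_{k-1}\ot W)+\sum_{S\ {\rm independent}}\O_X\,f_S^{-1}W\qquad(k\ge0).
\end{equation}

(c)$\Rightarrow$(b). Replace all $t_i$ by $t_i-n$, $n\in\Z$. This changes neither the isomorphism class of $E_\ee W$ nor the characteristic cycle of $EV$. For large $n$ condition (a) holds, so $\rho$ becomes bijective. Thus for every $W$ the target of $\rho$ lies in $\M(\A)$ and has the same characteristic cycle as the source. A surjective $\rho$ is therefore injective.

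(b)$\Rightarrow$(a). Suppose that $(\ee,\b)$ is dense and that $R_{\ee\b}$ has an integer eigenvalue $r>0$. Delete the hyperplanes $H_i$, $i\notin I_\b$, together with their terms in the connection, which remains flat. Over $U_\b$ the deleted $f_i$ are invertible and the deleted terms are regular. So over $U_\b$ neither side of (\ref{pole}) changes. By induction on $k$, the map $\rho$ of the smaller arrangement is surjective over $U_\b$. It is then surjective everywhere, since the support of its cokernel is a union of flats containing $X_\b$.

We now divide $X$ by $\X_\b$. The operator $R_{\ee\b}$ commutes with the remaining $t_i$, so we may replace $W$ by the nonzero quotient $W/(R_{\ee\b}-r)W$. Both steps preserve the surjectivity of $\rho$. We arrive at an indecomposable central arrangement with $\X_\b=\{0\}$, for which $\sum t_i=r$ and $\rho$ is bijective. We compute the de Rham cohomology of both sides of $\rho$.

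We have $X_\ee\cong\C^*\times\mathbb PX_\ee$. The local system of $E_\ee W$ comes from $\mathbb PX_\ee$, because $r$ is an integer. Its Euler characteristic on $\mathbb PX_\ee$ is $\dim W\cdot\chi(\mathbb PX_\ee)\ne0$. By the K\"unneth formula and the comparison theorem of \cite{De}, the de Rham cohomology of $j_{\ee*}E_\ee W$ is nonzero.

On the other hand, the Euler field acts on $f_S^{-1}W$ by $r-|S|$. So it grades $EV$, with $V_\g$ in degree $r-c_\g$. Give the differentials of the coordinates degree $1$. By Cartan's formula, the cohomology of the de Rham complex of $EV$ lies in degree $0$. Filter this complex by taking $F_{k+2p}$ in the term of $p$-forms. By (\ref{gr}), the associated graded complex is a sum of Koszul complexes, with cohomology
$$\bigoplus_\g\ \C[z^\g]\ot{\textstyle\bigwedge}(dz^\g)\ot dw_1^\g\wedge\dots\wedge dw_{c_\g}^\g\ot V_\g .$$
This space lies in degrees $\ge r>0$. The filtration is exhaustive and bounded below, so the degree $0$ part of the de Rham complex is acyclic. This is a contradiction. \qed

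\begin{corollary}
If $W$ satisfies {\em (a)}, then $EJ_{\a*}W\cong j_{\a*}E_\a W$. Conversely, if $EV\cong j_{\a*}\L$ for a connection $\L$ on $X_\a$, then $\L\cong E_\a V_\a$, $V\cong J_{\a*}V_\a$, and $V_\a$ satisfies {\em (a)}. The same statements hold for $J_{\a!}$ and $j_{\a!}$, with negative integers in {\em (a)}.
\end{corollary}

{\bf Proof.} In the converse, the characteristic cycle shows that $V$ vanishes above $\a$. So $\L\cong E_\a V_\a$. The composition $EV\to EJ_{\a*}V_\a\to j_{\a*}E_\a V_\a$ is bijective over $U_\a$, and both ends are direct images from $U_\a$. Hence it is bijective. Then $\rho$ is surjective, and Theorem 5.1 applies. The last assertion follows by duality. \qed

\sub{5.2. Glueing.}

We use Beilinson's theorem \cite{Be} in the following form. Let $M$ be a holonomic module, $f$ a polynomial, and $j$ the embedding of $\{f\ne0\}$ in $X$. Put $M_n=j^*M\ot f^s\,\C[s]/(s^n)$; this is an iterated extension of copies of $j^*M$. For large $n$, let $\Psi$ be the cokernel of the canonical map $j_!M_n\to j_*M_n$, and let $\Xi$ be the cokernel of $s$ times this map. Then there are complexes
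\begin{equation}\label{monad}
j_!j^*M\to\Xi\oplus M\to j_*j^*M,\qquad\Psi\to\Xi\oplus\Phi\to\Psi .
\end{equation}
In each of them the first arrow is injective and the second is surjective. The middle cohomology of the first is a module $\Phi$ supported on $\{f=0\}$. The middle cohomology of the second is $M$.

\medskip
{\bf Proof of Theorem 4.2.} By (3), the essential image of $\Sigma_\a$ is closed under kernels, cokernels and extensions. So if two terms of a short exact sequence in $\M(\A)$ lie in $\M_\Sigma$, then so does the third. By (1) and Corollary 5.1,
\begin{equation}\label{dir}
EJ_{\a*}W\cong j_{\a*}E_\a W,\qquad EJ_{\a!}W\cong j_{\a!}E_\a W\qquad(W\in\Sigma_\a).
\end{equation}

Steps 1, 2 and 4 below are inductions on a closed union of strata $Z$ containing the support. Choose $X_\a$ open in $Z$, so that $Z\cap U_\a=X_\a$, and put $Z'=Z\setminus X_\a$. A quiver $V\in Qui_\Sigma$ supported on $Z$ vanishes above $\a$. Its composition factors which are nonzero at $\a$ are of the form $L_\a(W)$, and hence $V_\a\in\Sigma_\a$.

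{\it Step 1. $E$ maps $Qui_\Sigma$ to $\M_\Sigma$.} The module $EJ_{\a*}V_\a$ lies in $\M_\Sigma$ by (\ref{dir}), since $j_\b^!j_{\a*}=0$ for $\b\ne\a$. The kernel and the cokernel of $V\to J_{\a*}V_\a$ are supported on $Z'$, and they lie in $Qui_\Sigma$ by (2). By induction and the two-out-of-three property, $EV\in\M_\Sigma$.

{\it Step 2. If $V\in Qui_\Sigma$, every submodule $M\subset EV$ which lies in $\M_\Sigma$ comes from a subquiver.} By (3), the submodule $j_\a^!M\subset E_\a V_\a$ equals $E_\a W$ for a submodule $W\subset V_\a$. Put
$$V'={\rm im}\,(J_{\a!}W\to V),\qquad V''=\ker\bigl(V\to J_{\a*}(V_\a/W)\bigr).$$
The maps $EJ_{\a!}W\to EV/M$ and $M\to EJ_{\a*}(V_\a/W)$ vanish over $U_\a$. By (\ref{dir}) they vanish everywhere. So $EV'\subset M\subset EV''$. Since $V'_\a=V''_\a=W$, the quiver $V''/V'$ is supported on $Z'$. By Step 1, $M/EV'$ lies in $\M_\Sigma$, and induction applies to $M/EV'\subset E(V''/V')$.

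{\it Step 3. $E$ is full on $Qui_\Sigma$.} By Step 2, the graph of a morphism $EV^1\to EV^2$ comes from a subquiver of $V^1\oplus V^2$. This subquiver projects isomorphically onto $V^1$, since $E$ is exact and faithful. So it is the graph of a morphism of quivers. It follows that the essential image of $Qui_\Sigma$ is closed under kernels and cokernels.

{\it Step 4. Every $M\in\M_\Sigma$ is in this image.} Use (\ref{monad}) with $f=\prod_{i\notin I_\a}f_i$. By (3), each $M_n$ is the direct image from $X_\a$ to $U_\a$ of some $E_\a W$ with $W\in\Sigma_\a$. So $j_!M_n$ and $j_*M_n$ are in the image, by (2) and (\ref{dir}). By Step 3, so are $\Psi$ and $\Xi$. The first complex now shows that $\Phi\in\M_\Sigma$. Since $\Phi$ is supported on $Z'$, it is in the image by induction. The second complex and Step 3 show that $M$ is in the image. \qed

\sub{5.3. Connections on a stratum and the remaining proofs.}

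The next statement is a standard consequence of \cite{De}. Its unipotent case goes back to Aomoto \cite{Ao}.

\begin{proposition}
Suppose that for each dense pair $(\a,\g)$ in the completed arrangement, no two eigenvalues of $R_{\a\g}$ on modules of $\Sigma_\a$ differ by a nonzero integer. Then $\Sigma_\a$ satisfies {\em (3)}.
\end{proposition}

{\bf Proof.} Blowing up the dense flats gives a smooth projective rational variety $Y\supset X_\a$ whose boundary has normal crossings \cite{STV}. The boundary components correspond to the dense flats. The bundle $\O_Y\ot W$ is a logarithmic extension of $E_\a W$, with residues $R_{\a\g}$. For each component choose a set of representatives of $\C/\Z$ containing the eigenvalues in question. By \cite[II.5]{De}, every regular connection on $X_\a$ has a unique logarithmic extension with residue eigenvalues in these sets, and this extension is an exact functor.

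A morphism $E_\a W\to E_\a W'$ thus extends to the trivial bundles on $Y$, and so it is constant. For an extension of $E_\a W$ by $E_\a W'$, the logarithmic bundle is an extension of trivial bundles. It is trivial because $H^1(Y,\O_Y)=0$. The global logarithmic $1$-forms on $Y$ are the combinations of the $d\log f_{\a\b}$. So the connection is $E_\a W''$, where the space $W''$ of global sections is an extension of $W$ by $W'$. \qed

{\bf Proof of Theorem 4.1.} Let $\Sigma_\a$ be generated by $\C_{\l,\a}$. By 4.1, $Qui_\Sigma=Qui_\l$ and (2) holds. Each residue has a single eigenvalue, so (3) holds by Proposition 5.1. Thus the essential image of $\Sigma_\a$ consists of all iterated extensions of copies of $\L_\a$.

It follows that $\M_\Sigma=\M_\l$, for any $\l$. Indeed, in the derived category $M$ is an iterated extension of the complexes $j_{\a*}j_\a^!M$, which gives $\M_\Sigma\subset\M_\l$. Conversely, let $M\in\M_\l$, and let $X_\a$ be open in its support. The target of $M\to j_{\a*}j_\a^!M$ lies in both categories. The kernel and the cokernel lie in $\M_\l$ and have smaller support. So $M\in\M_\Sigma$ by induction.

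Condition (1) is (i), so Theorem 4.2 gives (i)$\Rightarrow$(ii). Clearly (ii) implies (iii) and (iv). To get (iv)$\Rightarrow$(i), apply Corollary 5.1 to $j_{\a*}\L_\a$ and $j_{\a!}\L_\a$.

It remains to prove (iii)$\Rightarrow$(i). Suppose that (i) fails for a dense pair $(\a,\b)$, and take $\a$ minimal. Fullness of the faithful functor $E$ is an equality of dimensions of $\Hom$ spaces, so it is preserved by duality. We may therefore assume that $\l_{\a\b}>0$. By Theorem 5.1, the module $EJ_{\a*}\C_{\l,\a}$ has a simple submodule $M$ with support $\X_\g$, $\g<\a$. By Propositions 3.2(ii) and 2.1(i), $M\cong j_{\g!*}\L_\g$.

Keep $\Sigma_\e$ for $\e<\a$, and replace the other $\Sigma_\e$ by $0$. By the minimality of $\a$, Theorem 4.2 applies to this spectrum. So $M\cong EV$, where $V\in Qui_\l$ is supported on $\X_\g$. But $\Hom(V,J_{\a*}\C_{\l,\a})=0$ by Proposition 2.1(ii). Hence $E$ is not full. \qed

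{\bf Proof of Corollary 4.1.} Condition (1) holds because $G\cap\Z=\{0\}$, and (3) holds by Proposition 5.1. For (2), let $L_\b(W')$, $\b<\a$, be a composition factor of $J_{\a*}W$. Then $W'$ is a subquotient of $OS_\b\ot W$. All $S^\delta_\b$ vanish on it, because $L_\b(W')$ vanishes above $\b$. By Proposition 2.1(i), the operators $1\ot R_{\a\delta}$ for the factors $\delta$ of $(\a,\b)$ induce zero on $W'$. So does their sum $1\ot R_{\a\b}$.

Let $(\b,\g)$ be a dense pair in the completed arrangement. By Proposition 2.1(i), $R_{\b\g}$ acts on $OS_\b\ot W$ as $1\ot(R_{\a\g}-R_{\a\b})$ if $\g$ is finite, and as $1\ot R_{\a\g}$ if $\g$ is at infinity. The decomposition of $\A^\a_\g$ into a product induces one of $\A^\b_\g$. Since the latter is indecomposable, all factors of $(\a,\g)$ except one, say $\g'$, are factors of $(\a,\b)$. So on $W'$ the operator $R_{\b\g}$ is induced by $1\ot R_{\a\g'}$, and its eigenvalues lie in $G$. Thus $W'\in\Sigma_\b$. For $J_{\a!}W$, apply this to $W^*$ and $-G$. \qed

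{\bf Proof of Corollary 4.2.} Suppose that such $W_\a$ exist. As in the proof of Theorem 4.1, condition (3) holds and $\M_\Sigma=\M_\l$. So Theorem 4.2 applies.

Conversely, let $E$ identify a full subcategory $\mathcal C$, closed under isomorphisms, with $\M_\l$. Since $\M_\l$ is closed under subquotients and $E$ is exact and faithful, $\mathcal C$ is closed under subquotients, and its simple quivers go to simple modules. By Corollary 5.1, the objects of $\mathcal C$ corresponding to $j_{\a*}\L_\a$ and $j_{\a!}\L_\a$ are $J_{\a*}W_\a$ and $J_{\a!}W'_\a$, with $W_\a$ and $W'_\a$ one-dimensional. The canonical map $j_{\a!}\L_\a\to j_{\a*}\L_\a$ gives $W'_\a\cong W_\a$. So the same corollary gives (1). A composition factor $L_\b(W)$ of these quivers corresponds to $j_{\b!*}\L_\b$. It therefore embeds in $J_{\b*}W_\b$, and $W\cong W_\b$. This gives (2). \qed

\section{Resonant weights}

One might hope to describe $\M_\l$ for all $\l$ by changing the relations of the quiver. We show that this cannot be done in terms of the poset of flats and the weights. Recall that the simple objects of $\M_\l$ are indexed by the flats. Say that an equivalence between two such categories {\it respects supports} if the induced bijection of flats is an isomorphism of posets.

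For a primitive fifth root of unity $\zeta$ put
$$p=(x+\zeta z)^5-y^5,\qquad q=(x+z)^5-y^5 .$$
Let $\A_\zeta$ be the arrangement $xyz\,pq=0$ of $13$ planes in $\C^3$. Give the coordinate planes weight $0$, the factors of $p$ weight $\frac15$, and the factors of $q$ weight $-\frac15$. The Galois automorphism $\zeta\mapsto\zeta^2$ identifies the weighted posets of $\A_\zeta$ and $\A_{\zeta^2}$.

\begin{theorem}
No $\C$-linear equivalence of $\M_\l(\A_\zeta)$ with $\M_\l(\A_{\zeta^2})$ respects supports.
\end{theorem}

We recover from the category the holonomy around the coordinate triangle. This is the invariant of Artal Bartolo, Florens and Guerville-Ball\'e \cite{AFG}, which was used in \cite{Gu} to distinguish Galois conjugate arrangements topologically.

\medskip
{\bf Proof.} We pass to perverse sheaves. Let $Z=\{pq=0\}$, let $u$ be the embedding of $X\setminus Z$, and let $\N$ be the local system on $X\setminus Z$ spanned by the branches of $(q/p)^{1/5}$. On the planes $x=0$, $z=0$ and $y=0$ it is trivialized, respectively, by the branches
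\begin{equation}\label{br}
1,\qquad1,\qquad\frac{x+z}{x+\zeta z}.
\end{equation}

The eight coordinate subspaces are the vertices of a cube, whose edges are arrows $\a\to\b$. Put $\F_\ee=u_!\N$, and $\F_\a=\C_{\X_\a}$ for the other seven vertices. All $P_\a=\F_\a[\dim X_\a]$ belong to $\M_\l$. Indeed, $P_\ee$ is a quotient of $j_{\ee!}\L_\ee$, and by (\ref{br}) the others are the simple objects $j_{\a!*}\L_\a$.

Let $\a>\b$ be vertices with $k=c_\b-c_\a\le2$. Then $\Hom(P_\a,P_\b[k])=\Hom(\F_\a,\F_\b)$ is one-dimensional. For $k=1$ it is the group $\Ext^1$ of $\M_\l$. For $k=2$ the Yoneda group $\Ext^2$ of $\M_\l$ embeds in it, compatibly with products \cite[3.1.17]{BBD}.

Choose a nonzero class in $\Ext^1$ on each edge, and orient the surface of the cube. Each face has two descending paths, one along the orientation of its boundary and one against it. Their Yoneda products are nonzero and proportional. Divide the first by the second, and let $h$ be the product of the six ratios. Every edge occurs once in a numerator and once in a denominator. So $h$ does not depend on the chosen classes, and reversing the orientation inverts it.

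To compute $h$, use the trivializations (\ref{br}) on the three edges at $\ee$, and the restriction maps on the other nine. The branches (\ref{br}) agree on the $x$-axis and on the $y$-axis, and differ by the factor $\zeta$ on the $z$-axis. So $h=\zeta^{\pm1}$.

Finally, an equivalence which respects supports preserves the set of the objects $P_\a$. Exactly two lines lie on six planes of the arrangement, and the coordinate planes are the planes containing both of these lines or neither. So an isomorphism of posets preserves the cube and the set of flats in $Z$. This settles the seven simple objects.

Now consider the objects $M$ whose only composition factor not supported on $Z$ is $j_{\ee!*}\L_\ee$, taken once. Among them, $P_\ee$ is characterized by the condition that $\Hom(M,K)=\Ext^1(M,K)=0$ for all $K\in\M_\l$ supported on $Z$. It satisfies this condition by adjunction. If $M$ does too, the adjunction map $P_\ee\to M$ is surjective and split, and its kernel is supported on $Z$. This kernel is a quotient of $P_\ee$, so it is zero.

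Thus such an equivalence would give $\{\zeta,\zeta^{-1}\}=\{\zeta^2,\zeta^{-2}\}$, which is false. \qed

\end{document}
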